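# Exactly balanced Hong-Ou-Mandel interference from imperfect LNOI directional couplers

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-photon interference on a chip requires a balanced beam splitter, but the splitting ratio of a directional coupler drifts with wavelength and fabrication. This matters particularly for the tightly confining waveguides of lithium niobate on insulator (LNOI). Adiabatic and composite couplers reduce the drift without removing it. Here, we construct passive four-waveguide circuits that are exactly balanced whatever the splitting ratio, loss, asymmetry and dispersion of their couplers. They require matching copies of each coupler and ideal crossings with a sign change. The chip-limited Hong-Ou-Mandel (HOM) visibility is then 100 % at every transmitted wavelength, and coupler errors appear only as loss. For coupler reflectivities between 41.6 % and 58.4 %, twelve couplers keep this added loss below $1.1\times10^{-4}$. We prove that no shallower balanced circuit of such couplers does as well, and we calculate the effect of mismatched components. All results are analytical.

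## 1. Introduction

Photonic quantum processors are assembled from beam splitters (BS) and phase shifters [1], and their multi-photon operations rest on HOM interference [2]. LNOI is an attractive host because it also provides photon sources and fast modulators [3].

Babel et al. observed a HOM visibility of $(93.5\pm0.7)$ % in an LNOI directional coupler [4]. Their source reached $(98.01\pm0.24)$ % off chip. They traced part of the difference to a splitting ratio of $(54.6\pm3.8)$ % and suggested hybrid modes as a further cause. Tunable LNOI interferometers [5] and a rapid adiabatic coupler with a visibility of 99.25 % [6] have followed. In silicon, an inverse-designed BS has reached $(99.56\pm0.64)$ % [7], and composite couplers cancel systematic errors to finite order [8,9]. The passive devices among these are approximately balanced within a design window. Tunable circuits can be exact, but must be adjusted individually [10].

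Exact passive balance is known from symmetric multiport junctions such as the microwave magic tee [11]. The closest optical work is that of Ehrhardt et al., who enforced HOM suppression with a quantised synthetic flux [12]. We share their idea of letting a fixed sign protect the interference.

Here, we obtain exact balance from ordinary two-waveguide couplers whose transfer matrices are arbitrary and unknown. For symmetric couplers, we also make the resulting loss exponentially small with the minimum circuit depth. To our knowledge, both results are new. The tools come from several fields:

- von Neumann's pairing of outcomes of a biased coin [13];
- point-symmetric interferometers [14];
- the conversion of optical errors into loss [15];
- Chebyshev amplitude amplification and quantum signal processing [16–18].

We report no device or simulation, so the advance concerns the attainable visibility and is not a new measured record.

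Section 2 explains the limit of two-waveguide devices. Section 3 introduces the circuit, and Section 4 discusses what it demands of fabrication. Sections 5 and 6 treat its transmission and its HOM interference, and Section 7 concludes.

## 2. Fundamentals

Let $M$ be the $2\times2$ amplitude transfer matrix between the ports in use. It need not be unitary. For identical narrowband photons, the coincidence amplitude is the permanent $\operatorname{per}M=M_{11}M_{22}+M_{12}M_{21}$. For distinguishable photons, the two terms add in probability. The dip visibility is therefore

$$V=1-\frac{|\operatorname{per}M|^2}{|M_{11}M_{22}|^2+|M_{12}M_{21}|^2}.\tag{1}$$

We write $X,Y,Z$ for the Pauli matrices. A lossless symmetric coupler is described by $B=e^{i\theta X}$, with reflectivity $\eta=\cos^2\theta$ and imbalance $y=2\eta-1=\cos2\theta$. Equation (1) gives

$$V=\frac{1-y^2}{1+y^2},\tag{2}$$

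which is the ceiling used in Ref. [4].

Shaping the two waveguides cannot remove this ceiling. In coupled-mode theory, a lossless two-waveguide device of finite length obeys

$$\frac{dU}{d\xi}=i\,[\,s\,\kappa(\xi)X+\gamma(\xi)Z\,]\,U,$$

where $\xi$ is the position, $\kappa$ the coupling, $\gamma$ the detuning and $s$ an unknown scale factor. The cross power is real analytic in $s$ and vanishes at $s=0$. It can thus equal $1/2$ only at isolated values of $s$. This applies to adiabatic couplers, composite couplers and Mach-Zehnder interferometers (MZI) with fixed settings. We therefore add two waveguides into which the error can escape.

## 3. Design of the Balanced Circuit

We use four waveguides in the lateral order $1a,2a,2b,1b$. The letters label two *rails*, and the numbers label the outer and inner *arm* of each rail. Photons enter the outer waveguides and are collected from the inner ones. Back-reflections are neglected.

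The circuit has an even number $N$ of layers. Each layer contains one two-port *cell* per rail, for example a directional coupler with a phase section. In the gap after layer $k$, the inner waveguides may cross, with a sign change on one of them. This gap acts as $\tau_kI$ on the outer pair and as $\tau_kJ^{n_k}$ on the inner pair, where

$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad n_k\in\{-1,0,1\},\tag{3}$$

and $\tau_k$ is any complex transmission factor. Figure 1 shows the smallest circuit that we use.

```
in a -- 1a --|    |-------|    |-------|     |-------|     |-- unused
             | A1 |       | A2 |       | A2# |       | A1# |
        2a --|    |--\ /--|    |--\ /--|     |--\ /--|     |-- out a
                      J            J             J
        2b --|    |--/ \--|    |--/ \--|     |--/ \--|     |-- out b
             | A1 |       | A2 |       | A2# |       | A1# |
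in b -- 1b --|    |-------|    |-------|     |-------|     |-- unused
```

**Fig. 1.** Circuit with eight cells and three signed crossings.

For a $2\times2$ matrix $A$, let $A^\sharp=XA^TX$ be the matrix with its diagonal entries exchanged. We impose three design rules.

1. Both cells of layer $k$ have the same matrix $A_k$ in the arm basis.
2. The layers satisfy $A_{N+1-k}=A_k^\sharp$.
3. The gaps satisfy $n_{N-k}=n_k$ and $n_{N/2}=\pm1$.

Otherwise the $A_k$ are arbitrary complex matrices, and they and the $\tau_k$ may depend arbitrarily on the frequency $\omega$.

By rule 1, the only operations on the rail index are powers of $J$. Hence $M=\tau\,g(J)$, where $\tau=\prod_k\tau_k$ and $g$ is the Laurent polynomial

$$g(z)=\big[A_ND(z)^{n_{N-1}}A_{N-1}\cdots D(z)^{n_1}A_1\big]_{21},\qquad D(z)=\operatorname{diag}(1,z).\tag{4}$$

The operation $\sharp$ reverses the order of a product and leaves its $(2,1)$ entry unchanged. Moreover, $D(z)^\sharp=zD(1/z)$. Applying $\sharp$ to the product in Eq. (4) and using rules 2 and 3 yields

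$$g(z)=z^ng(1/z),\qquad n=\sum_kn_k\ \text{ odd}.\tag{5}$$

Since $J^2=-I$, we can write $g(J)=\alpha I+\beta J$ and $g(J^{-1})=\alpha I-\beta J$. Since $n$ is odd, $J^n=\pm J$. Equation (5) becomes $\alpha I+\beta J=\pm(\beta I+\alpha J)$, so $\beta=\pm\alpha$. Using $g(i)=\alpha+i\beta$, we arrive at our first result:

$$\boxed{\,M(\omega)=f(\omega)\,\frac1{\sqrt2}\begin{pmatrix}1&\mp1\\ \pm1&1\end{pmatrix},\qquad |f|=|\tau\,g(i)|.\,}\tag{6}$$

Every circuit that obeys Eq. (3) and the three rules is an ideal 50:50 BS multiplied by a scalar. No expansion in the errors has been made.

The mechanism resembles von Neumann's use of the equally likely sequences heads-tails and tails-heads. Each path has a reversed partner that collects the same cell amplitudes in the opposite order. Because $n$ is odd, exactly one of the two changes rail.

## 4. Requirements for Fabrication

Rules 1 and 2 prescribe no dimension. Rule 1 is met by drawing the cells of rail $b$ as mirror images of those of rail $a$. For rule 2, a cell is rotated by 180° in the chip plane. This exchanges its arms and reverses the propagation direction, so that reciprocity turns $A$ into $A^\sharp$ [14].

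For X-cut LNOI with the circuit along a principal axis, the linear permittivity is invariant under both operations. The rules therefore survive uniform changes of film thickness, etching depth, width, sidewall angle, cladding index and temperature. They also hold if the cells contain adiabatic or composite couplers.

Hybrid modes are covered if each cell ends in filters that remove TM light. The TE amplitudes then still transform by a $2\times2$ matrix, which is all that Section 3 uses. On-chip polarisation filtering is known to improve LNOI interferometers [19].

Equation (3) is the substantial requirement. The loss and delay of a crossing can be matched by dummy crossings and equal path lengths in the outer waveguides. The sign can come from an ordinary $\pi$ section, but is then exact only at its design point.

A geometric sign, in the spirit of Ref. [20], avoids this restriction. Consider a partial polarisation rotator, a TM-pass filter, a second rotator and a TE-pass filter in series. With conversion amplitudes $\rho$ and $\rho'$, this element transmits $\rho\rho'$. The fundamental TE and TM modes have opposite parity under lateral reflection, so mirroring one rotator changes the transmission to $-\rho\rho'$ at every wavelength. One mirrored and three unmirrored elements supply the sign in Eq. (3), exactly so for ideal filters. Their insertion loss enters $\tau_k$. We have not designed their cross-sections.

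Some fixed phase of this kind is unavoidable. If every component were an unknown matrix, $\operatorname{per}M$ would be a polynomial in the matrix entries with non-negative coefficients. It could then vanish identically only if no pair of paths led to a coincidence.

## 5. Linear Characterisation of the Circuit

Equation (6) is useful only if $|f|$ is large. We now take identical couplers $B=e^{i\theta X}$ with unknown $\theta$ and phase sections at their design values. We calculate the *leakage* into the unused outputs,

$$\ell=1-|g(i)|^2 .$$

Propagation and insertion losses come in addition. Phase errors that respect the design rules change $\ell$, but not the balance.

For Fig. 1, we choose $A_1=\operatorname{diag}(1,i)B$, $A_2=B$ and $n_1=n_2=n_3=1$. Since $BZB=Z$, the product in Eq. (4) at $z=i$ is $iB^2D(i)Z$. Thus

$$g(i)=-\sin2\theta,\qquad \ell=y^2.\tag{7}$$

For comparison, the simplest flux-based BS is a ring of four equally coupled waveguides with one negative coupling. Its transfer amplitude is also the sine of its coupling angle, so its leakage is likewise quadratic in the error. Longer circuits do much better.

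We take $N=4m+2$ with $m\ge1$ and group the layers into $2m+1$ consecutive pairs. The gaps inside the pairs have $n_k=1,-1,\dots,1$ in turn. The gaps between pairs have $n_k=0$. There we place phase sections $P(\varphi)=e^{i\varphi Z}$ with the angles $\varphi_1,\dots,\varphi_m,-\varphi_m,\dots,-\varphi_1$. Each section is counted as part of the preceding cell in the first half and of the following cell in the second half. As $B^\sharp=B$ and $P(\varphi)^\sharp=P(-\varphi)$, all three rules hold.

At $z=i$, the pairs act alternately as $W=BD(i)B$ and $BD(-i)B=ZW^{-1}Z$. Like any $2\times2$ unitary, $W$ can be written as $\Lambda_1R\Lambda_2$ with diagonal unitaries $\Lambda_{1,2}$ and

$$R=xI+irX,\qquad x^2=|W_{11}|^2=\frac{1+y^2}2,\qquad r=\sqrt{1-x^2}.$$

Then $ZW^{-1}Z=\Lambda_2^{-1}R\Lambda_1^{-1}$. The diagonal factors commute with the phase sections and cancel between neighbouring pairs, which leaves

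$$\ell=\Big|\big[R\,P(-\varphi_1)\,R\cdots P(-\varphi_m)\,R\,P(\varphi_m)\cdots R\,P(\varphi_1)\,R\big]_{11}\Big|^2.\tag{8}$$

For a tolerance window $|y|\le\delta$, with $0<\delta<1$ and $m\delta^2\le1$, we want the matrix element in Eq. (8) to equal, up to a sign,

$$p(x)=x\,\frac{T_{2m}(y/\delta)}{T_{2m}(1/\delta)},\qquad y^2=2x^2-1.\tag{9}$$

Here $T_j$ is the Chebyshev polynomial of degree $j$, so $p$ is real, odd and of degree $2m+1$. Three steps show that suitable angles exist. The last two adapt the standard synthesis of Refs. [17,18].

First, we bound $p$. The properties of $T_{2m}$ give $p(1)=1$, $|p|\ge1$ for $x^2\ge1$, and $|p|\le1$ for $1/2\le x^2\le1$. For $0\le x^2<1/2$, we set $w=1-2x^2$ and factorise:

$$p^2=\frac{1-w}2\prod_{j=1}^m\left(\frac{w+b_j}{1-b_j}\right)^2,\qquad b_j=\delta^2\cos^2\frac{(2j-1)\pi}{4m}.$$

Since $\sum_jb_j=m\delta^2/2\le1/2$, we have $\prod_j(1-b_j)\ge1/2$. Two applications of the inequality of arithmetic and geometric means give

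$$p^2\le2(1-w)\Big(w+\frac1{2m}\Big)^{2m}\le\frac1m\le1 .$$

The second application uses $2m(1-w)$ and $2m$ copies of $w+1/(2m)$, whose mean is 1.

Second, we complete $p$ to a unitary matrix. The quotient $(1-p^2)/(1-x^2)$ is a real polynomial in $x^2$. It is non-negative for $x^2\ge0$ by the first step, and for $x^2<0$ because $p^2\le0$ there. Its real roots therefore have even multiplicity, and its other roots form conjugate pairs. Taking one root from each pair gives an even polynomial $q=q_1+iq_2$, with real polynomials $q_{1,2}$, such that for real $x$

$$p^2+(1-x^2)|q|^2=1.\tag{10}$$

We define $F=pI+ir(q_1X-q_2Y)$.

Third, we factorise any $F$ of this form in which $p$ has odd degree $K\ge3$. By Eq. (10), $q$ has degree $K-1$, and the leading coefficients of $p$ and $q$ have equal modulus. Conjugating $F$ by $P(\varphi)$ multiplies $q$ by $e^{2i\varphi}$, so we can make these coefficients equal. Then $\deg q_2\le K-3$. With $x=\cos\vartheta$ and $r=\sin\vartheta$,

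$$p+irq_1=\sum_{j\ \mathrm{odd},\ |j|\le K}a_je^{ij\vartheta},$$

where the $a_j$ are real, $a_K\ne0$ and $a_{-K}=0$. The squared modulus of this sum is $1-r^2q_2^2$, which contains no harmonic above $2K-4$. Its coefficient at harmonic $2K-2$ is $a_Ka_{2-K}$, so $a_{2-K}=0$.

We now replace $F$ by $R^{-1}FR^{-1}$. This leaves $q_2$ unchanged, because $X$ and $Y$ anticommute, and multiplies $p+irq_1$ by $e^{-2i\vartheta}$. The new matrix has the same form, satisfies Eq. (10) and has degree at most $K-2$.

Repetition ends at degree one, where a last conjugation gives $\pm R$. If fewer than $m$ reductions were needed, we lengthen the centre with the identity $R=R\,P(-\pi/2)\,R\,P(\pi/2)\,R$. The outermost conjugation does not affect $F_{11}$. This produces the product in Eq. (8) and proves our second result:

$$\boxed{\,\ell=\frac{1+y^2}2\,\frac{T_{2m}(y/\delta)^2}{T_{2m}(1/\delta)^2}\le\frac{1+\delta^2}{2\,T_{2m}(1/\delta)^2}\quad\text{for }|y|\le\delta.\,}\tag{11}$$

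For $m=1$, the circuit has twelve couplers and three crossings. The matrix element in Eq. (8) is $x[y^2-(1-y^2)\cos2\varphi_1]$, so the design is explicit:

$$\cos2\varphi_1=\frac{\delta^2}{2-\delta^2}.$$

Table 1 evaluates these formulas. Its first window contains the whole range $(54.6\pm3.8)$ % of Ref. [4].

**Table 1.** Worst-case visibility and leakage. The MZI is the two-coupler device $W$, whose imbalance is $y^2$.

| Device | $V$ for $\eta=41.6$–$58.4$ % | Leakage | $V$ for $\eta=30$–$70$ % | Leakage |
|---|---|---|---|---|
| Single coupler | 94.5 % | 0 | 72.4 % | 0 |
| MZI | 99.84 % | 0 | 95.0 % | 0 |
| 8 couplers | 100 % | $2.8\times10^{-2}$ | 100 % | 0.16 |
| 12 couplers | 100 % | $1.1\times10^{-4}$ | 100 % | $4.4\times10^{-3}$ |
| 20 couplers | 100 % | $5.4\times10^{-9}$ | 100 % | $8.4\times10^{-6}$ |

Finally, we show that the depth cannot be reduced. Consider any feed-forward circuit made of copies of $e^{i\theta X}$ and fixed phase shifters, attenuators and crossings, on any number of waveguides. Its depth $N'$ is the largest number of couplers on a path. Suppose that, whenever $|\cos2\theta|\le\delta$, the four $|M_{ij}|$ are equal and $\ell=1-2|M_{11}|^2\le\ell_{\max}$. As in Eq. (11), this specification refers to the reflectivity alone and includes all coupling orders.

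Each $|M_{ij}|^2$ is a trigonometric polynomial in $\theta$ of degree at most $2N'$. The four agree on an interval and hence everywhere. At multiples of $\pi/2$, no coupler splits light, so each input reaches at most one output. Equality then forces $M=0$ and $\ell=1$.

We average $\ell$ over the eight substitutions $\theta\to\pm\theta+j\pi/2$, which preserve the window. Only the harmonics $\cos4h\theta$ with $h\le k=\lfloor N'/2\rfloor$ remain. The average $\bar\ell$ is thus a polynomial in $y$ of degree at most $2k$. It lies in $[0,\ell_{\max}]$ for $|y|\le\delta$ and equals 1 at $y=1$. In particular, $\ell_{\max}>0$.

By Chebyshev's extremal theorem, a real polynomial of degree at most $2k$ that is bounded by 1 in modulus on $[-\delta,\delta]$ is at most $T_{2k}(1/\delta)$ at $y=1$ [21]. We apply this to $2\bar\ell/\ell_{\max}-1$ and use $T_{2k}=2T_k^2-1$:

$$\boxed{\,\ell_{\max}\ge\frac1{T_{\lfloor N'/2\rfloor}(1/\delta)^2}.\,}\tag{12}$$

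Exact balance therefore always costs some leakage. For every $N'<4m+2$, the bound (12) is strictly larger than the bound (11). The circuits of Eq. (11) thus have the minimum depth for their leakage, even when arbitrarily many waveguides are allowed.

## 6. Hong-Ou-Mandel Interference

We now inject a photon pair with joint spectral amplitude $\psi$ and delay $t$, and write $\psi_t(\omega_1,\omega_2)=\psi(\omega_1,\omega_2)e^{i\omega_2t}$. By Eq. (6), the amplitude for finding $\omega_1$ in output $a$ and $\omega_2$ in output $b$ is

$$\tfrac12f(\omega_1)f(\omega_2)\,[\psi_t(\omega_1,\omega_2)-\psi_t(\omega_2,\omega_1)].$$

In the integral of its squared modulus, the cross term vanishes for large delay. Provided that some pairs are transmitted, the visibility is

$$V=\frac{\iint|f(\omega_1)f(\omega_2)|^2\,\psi^*(\omega_2,\omega_1)\,\psi(\omega_1,\omega_2)\,d\omega_1d\omega_2}{\iint|f(\omega_1)f(\omega_2)|^2\,|\psi(\omega_1,\omega_2)|^2\,d\omega_1d\omega_2}.\tag{13}$$

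Hence $V=1$ for every exchange-symmetric pair, whatever its bandwidth. If $|f|$ is flat across the photon spectrum, any source retains its own visibility. For the source of Ref. [4], the model predicts 98.0 %, compared with the ceiling of 96.4 % calculated there and the measured 93.5 %.

Real copies of a component are not perfectly alike. We quantify this for the eight-coupler circuit, starting with eight independent coupling angles. Let $c_k,s_k$ be the cosine and sine of the angle in layer $k$ of rail $a$, and let bars denote rail $b$. Multiplying out the layers gives

$$M=\begin{pmatrix}-u&-v\\ \bar v&-\bar u\end{pmatrix},\qquad\operatorname{per}M=u\bar u-v\bar v,$$

$$\begin{aligned}u&=s_4c_3c_2c_1+c_4\bar s_3\bar s_2s_1+i\,(s_4s_3\bar c_2s_1+c_4\bar c_3s_2c_1),\\ v&=s_4s_3\bar s_2\bar c_1+c_4\bar c_3c_2\bar s_1+i\,(s_4c_3s_2\bar s_1+c_4\bar s_3\bar c_2\bar c_1).\end{aligned}$$

Here $\bar u$ and $\bar v$ follow by exchanging the rails, without complex conjugation.

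We write the two angles in layer $k$ as $\pi/4+\mu_k\pm d_k$. The permanent is even under $d\to-d$, so it has no terms $\mu_jd_k$. To second order it therefore suffices to treat two cases. For $d=0$, we have $u+v=1+i+O(\mu)$ and

$$u-v=\sin(\mu_1-\mu_4)\sin(\mu_2+\mu_3)+i\sin(\mu_1+\mu_4)\sin(\mu_3-\mu_2).$$

For $\mu=0$, we have $\bar c_k=s_k$ and $\bar s_k=c_k$, which gives

$$\operatorname{per}M=-\tfrac12\sin2d_1\sin2d_4\cos2d_2\cos2d_3+i\cos(d_1+d_4)\cos(d_1-d_4)\sin2d_2\sin2d_3 .$$

Together, these yield

$$\operatorname{per}M=2(\mu_1\mu_2-\mu_3\mu_4-d_1d_4)+2i\,(\mu_1\mu_3-\mu_2\mu_4+2d_2d_3)+\text{higher orders}.\tag{14}$$

No coupling error enters linearly. Let the angles have a common offset $\Delta$ and independent zero-mean errors of variance $\sigma^2$, so that $\mu_k$ and $d_k$ have variance $\sigma^2/2$. The denominator in Eq. (1) is $1/2$ at the design point. To leading order,

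$$\langle1-V\rangle\simeq32\Delta^2\sigma^2+18\sigma^4.\tag{15}$$

The corresponding expressions are $8(\Delta^2+\sigma^2)$ for a single coupler and $32(\Delta^2+\sigma^2)^2$ for the MZI. As an illustration, we treat the entire uncertainty of Ref. [4] as scatter between neighbouring couplers, so that $|\Delta|\approx0.046$ and $\sigma\approx0.038$. Equation (15) then gives $1.4\times10^{-4}$, against $2.8\times10^{-2}$ for the single coupler and $4.1\times10^{-4}$ for the MZI.

Violations of Eq. (3) matter more. With the couplers at $\theta=\pi/4$, we give each waveguide in each gap a small phase error $\phi$, which is complex if it includes loss. We also add crosstalk by replacing $J$ with $J+\chi_kI=J(I-\chi_kJ)$. Writing $M=M_0(I+G)$, where $M_0$ is the unperturbed matrix, we find to first order

$$|\operatorname{per}M|=|\operatorname{tr}JG|=|G_{++}-G_{--}|.$$

The labels $\pm$ denote the eigenvectors of $J$ with eigenvalues $\pm i$.

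The unperturbed circuit has no leakage, so $G_{\pm\pm}$ is the sum of the expectation values of the perturbations in the propagated eigenvectors. Both eigenvectors populate the rails equally. Their inner-arm populations are $(\tfrac12,\tfrac12)$ in the first and third gaps and $(0,1)$ in the central gap. Only the central phase errors therefore contribute, and to leading order

$$1-V\simeq\tfrac12\,\big|\Phi+2(\chi_1+\chi_2+\chi_3)\big|^2,\qquad\Phi=(\phi_{2a}+\phi_{2b}-\phi_{1a}-\phi_{1b})_{\text{centre}}.\tag{16}$$

For example, a crosstalk of $-50$ dB and $|\Phi|\le0.025$ keep this contribution below $10^{-3}$. These are demanding values, and they would set the practical limit of a fabricated device. The real part of $\Phi$ could be trimmed with one electrode.

## 7. Conclusion

We have shown that matched copies of arbitrary directional couplers, joined by signed crossings, form an exactly balanced BS. Systematic errors of the cells then impose no limit on the HOM visibility of indistinguishable photons at any order. No lossless two-waveguide coupler has this property. The price is a leakage that twelve couplers reduce to about $10^{-4}$ across the range of splitting ratios reported in Ref. [4], and the depth of these circuits is minimal.

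An experimental gain over the best existing couplers depends on the crossings, the sign elements and the central path balance, and remains to be demonstrated. If these requirements are met, LNOI networks could use beam splitters whose couplers need no calibration for the wafer or the wavelength.
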